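\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}{Convention}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sch}{\mathcal S}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Inheritance of Diophantine exponents and the Schubert closure}
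\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J83, 11J13 (primary), 11H06, 14M15, 37A17 (secondary)}
\keywords{Diophantine approximation on manifolds, extremality, inheritance, Schubert varieties, geometry of numbers}

\begin{abstract}
Aka, Breuillard, Rosenzweig and de Saxc\'e asked for the hull from which an analytic manifold of $m\times n$ matrices inherits its Diophantine exponent, and proposed the Schubert closure. We show that this proposal is correct if and only if $(m-1)(n-1)\le1$. In all other dimensions there are non-extremal manifolds whose Schubert closure is extremal, and inheritance fails at precisely the exponents in the interval $(n/m,n-1)$. We then find the optimal hull. It is a linear section of the Grassmannian which records orders of contact with constraining pencils, and two manifolds have the same exponent for every lattice if and only if their hulls coincide. We also determine the set of exponents of the linear translates of an arbitrary manifold. The main tool is a realization principle, which turns an analytic arc of real subspaces into a lattice for which several manifolds simultaneously have prescribed exponents.
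\end{abstract}

\maketitle

\part{Introduction}

\section{Guide to the reader}

Section \ref{sec:main} states the results, and Section \ref{sec:principle} states the realization principle behind them. Part \ref{part:main} deduces the results from the statements of Section \ref{sec:principle}, which are proved in Part \ref{part:principle}. These two parts share only the linear algebra of Section \ref{sec:angles} and may be read in either order. The counterexample is in Section \ref{sec:counter}.

\section{Conventions}

\begin{convention}
The integers $m,n\ge1$ are fixed and $d=m+n$. The Grassmannian of $k$-dimensional subspaces of $\R^d$ is $\Gr_k$. Norms are Euclidean. The orthogonal projections onto a subspace $V$ and onto $V^\perp$ are $P_V$ and $\pi_V$.
\end{convention}

\begin{convention}
A \emph{manifold} is a connected real-analytic submanifold of $\Gr_n$ of positive dimension. ``Almost every'' refers to its Riemannian volume.
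\end{convention}

\begin{convention}
The space of unimodular lattices in $\R^d$ is $X$, and $\mu$ is its Haar probability measure. The length of a shortest nonzero vector of $\Lambda$ is $\lambda_1(\Lambda)$. A subspace $V$ is \emph{$\Lambda$-rational} if it is spanned by $V\cap\Lambda$, and then $H_\Lambda(V)$ is the covolume of $V\cap\Lambda$ in $V$.
\end{convention}

\begin{convention}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constant $C$ may depend on the manifolds, arcs and balls that have been fixed, but not on the variables $V,x,t,j,\delta,\eps$.
\end{convention}

\section{Statements of main results}\label{sec:main}

For $x\in\Gr_n$ and $\Lambda\in X$, let $\omega(x,\Lambda)$ be the supremum of the numbers $w$ such that
\[
\dist(v,x)\le\|v\|^{-w}
\]
for infinitely many $v\in\Lambda$, and put $\omega(x)=\omega(x,\Z^d)$. If $x$ is the graph of an $m\times n$ matrix, this is the usual Diophantine exponent of that matrix. It is at least $n/m$ by Dirichlet's theorem. Kleinbock \cite{K10} showed that on a manifold $M$ the function $\omega(\cdot,\Lambda)$ is almost everywhere equal to a constant $\omega(M,\Lambda)$. We put $\omega(M)=\omega(M,\Z^d)$ and call $M$ \emph{extremal} if $\omega(M)=n/m$. Changing the lattice is the same as translating the manifold:
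\begin{equation}\label{eq:translate}
\omega(gM)=\omega(M,g^{-1}\Z^d)\qquad(g\in\SL_d(\R)).
\end{equation}

Kleinbock and Margulis \cite{KM98} proved Sprind\v zuk's conjecture that a connected analytic submanifold of $\R^n$ lying in no affine hyperplane is extremal. Kleinbock \cite{K03,K08} then showed that any such submanifold, degenerate or not, \emph{inherits} its exponent from its affine span. These results concern $m=1$; for $n=1$ see \cite{Zhang}.

For matrices, sufficient conditions for extremality were given in \cite{KMW,BKM}, and the algebraic obstructions were identified by Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS}. Given a subspace $V\subset\R^d$ and an integer $r\ge0$, the associated \emph{pencil} is
\[
\PP_{V,r}=\{x\in\Gr_n:\dim\pi_x(V)\le r\}.
\]
It is \emph{constraining} if $r<\frac md\dim V$. (The authors of \cite{ABRS} work with $m\times d$ matrices; we pass to their kernels.) By \cite[Theorem 1.5]{ABRS},
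\begin{equation}\label{eq:pencilbound}
\omega(M)\le\omega^*(M):=\max\Big\{\frac{\dim V}{r}-1: V\ne\{0\},\ M\subset\PP_{V,r}\Big\},
\end{equation}
and equality holds when the Zariski closure of $M$ is defined over $\Q$. Breuillard and de Saxc\'e \cite{BdS} showed that for manifolds defined over $\overline\Q$ the exponent is given by the same maximum, taken over rational $V$.

In these cases $\omega(M)$ depends only on the \emph{Schubert closure} $\Sch(M)$, the intersection of all pencils containing $M$. When $\min(m,n)=1$ this is just the projective span of $M$. For general $M$, the introduction of \cite{ABRS} asks for a hull of $M$ with the same almost sure exponent, and names $\Sch(M)$ as the natural candidate. The same set had been considered in \cite[\S7.2]{BKM}.

\begin{question}[\cite{ABRS}]\label{q:ABRS}
Is the exponent of a manifold determined by its Schubert closure? What is the appropriate hull?
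\end{question}

As far as we know, the best result so far is that $\omega(M)$ is determined by the \emph{Pl\"ucker closure} of $M$, which consists of the points of $\Gr_n$ in the linear span of $M$ under the Pl\"ucker embedding. This was proved independently in \cite{ABRS} and \cite[Theorem 1.9]{DFSU1}. The Pl\"ucker closure is in general smaller than $\Sch(M)$. We answer both parts of Question \ref{q:ABRS}.

\subsection{The Schubert closure}
The answer to the first part is negative.

\begin{theorem}\label{thm:counter}
Let $n/m<\omega<n-1$, and put $u=n/(1+\omega)$. There is a two-dimensional manifold $M$ with $\omega(M)=\omega$ such that $\Sch(M)$ is a three-dimensional Schubert variety, almost every point of which has exponent
\[
\max\Big(\frac nm,\ \frac{n}{2u-1}-1,\ \frac{n}{u+\frac12}-1\Big)<\omega.
\]
In particular, if $\omega$ is close enough to $n/m$, then $\Sch(M)$ is extremal although $M$ is not.
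\end{theorem}

\begin{remark}
For $n=2$ and $m\ge3$ we may take $\omega=(m+6)/(3m+2)$, and then $\Sch(M)$ has exponent $2/m$. For $3\times2$ matrices the two exponents are $9/11$ and $2/3$. Their ratio tends to infinity with $m$.
\end{remark}

The range of $\omega$ in Theorem \ref{thm:counter} is sharp. Given a manifold $M$, let
\[
D(M)=\bigcap_{x\in M}x,\qquad E(M)=\sum_{x\in M}x,\qquad \GG(M)=\{x\in\Gr_n:D(M)\subset x\subset E(M)\}.
\]

\begin{theorem}\label{thm:above}
Let $M$ and $M'$ be manifolds.
\begin{itemize}
\item[(i)] We have $\max(\omega(M),n-1)=\max(\omega(\GG(M)),n-1)$.
\item[(ii)] If $\Sch(M)=\Sch(M')$ and $\omega(M)\ge n-1$, then $\omega(M')=\omega(M)$.
\end{itemize}
\end{theorem}

The inequality $n/m<n-1$ is equivalent to $(m-1)(n-1)>1$. The two theorems therefore combine as follows.

\begin{corollary}
There are manifolds $M,M'$ with $\Sch(M)=\Sch(M')$ and $\omega(M')<\omega(M)=\omega$ if and only if $n/m<\omega<n-1$. The Schubert closure determines the exponent of every manifold if and only if $\min(m,n)=1$ or $m=n=2$.
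\end{corollary}

\subsection{The optimal hull}
For $V\in\Gr_k$ and $x\in\Gr_n$, let $1\ge s_1\ge\dots\ge s_k\ge0$ be the singular values of $\pi_x|_V$. For $0\le i\le k$ put
\[
\Delta_i(V,x)=s_1\cdots s_i,\qquad \Delta_i(V,M)=\sup_{x\in M}\Delta_i(V,x),
\]
with $\Delta_0=1$. Thus $\Delta_{r+1}(V,M)$ vanishes exactly when $M\subset\PP_{V,r}$. The Schubert closure sees only the zero sets of these functions. The correct hull also sees their orders of vanishing.

\begin{definition}
The \emph{integral closure} $\II(M)$ of a manifold $M$ is the set of $x\in\Gr_n$ for which there is a constant $C$ such that
\[
\Delta_{r+1}(V,x)\le C\,\Delta_{r+1}(V,M)
\]
for all subspaces $V$ and integers $r$ with $0\le r<\frac md\dim V$.
\end{definition}

The name refers to the description of the integral closure of an ideal by inequalities and by arcs \cite{LT}.

\begin{theorem}\label{thm:hull}
The set $\II(M)$ is a linear section of $\Gr_n$ in the Pl\"ucker embedding. It contains the Pl\"ucker closure of $M$ and lies in every constraining pencil containing $M$. For manifolds $M$ and $M'$ the following are equivalent:
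\begin{itemize}
\item[(i)] $\II(M)=\II(M')$;
\item[(ii)] $\omega(gM)=\omega(gM')$ for all $g\in\SL_d(\R)$;
\item[(iii)] for all $g\in\SL_d(\R)$, the manifold $gM$ is extremal if and only if $gM'$ is.
\end{itemize}
If $M\subset M'$, these conditions are also equivalent to $M'\subset\II(M)$.
\end{theorem}

The implication (i)$\Rightarrow$(ii) follows from the method of Kleinbock and Margulis. The main point is the converse, which says that no inheritance principle invariant under linear changes of coordinates can go beyond $\II(M)$.

\subsection{The spectrum of a manifold}
The bound \eqref{eq:pencilbound} is attained, for every $M$, by some translate. So is every admissible smaller value.

\begin{theorem}\label{thm:spectrum}
For every manifold $M$ we have $\{\omega(gM):g\in\SL_d(\R)\}=[n/m,\omega^*(M)]$.
\end{theorem}

\section{The realization principle}\label{sec:principle}

It is convenient to replace $\omega$ by
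\[
\sigma(M,\Lambda)=\frac1{1+\omega(M,\Lambda)}\in[0,m/d].
\]
Extremality then means $\sigma=m/d$. We extend the functions $\Delta_i$ to real indices by
\[
\Delta_{i+\theta}(V,M)=\Delta_i(V,M)^{1-\theta}\Delta_{i+1}(V,M)^\theta\qquad(0<\theta<1),
\]
and likewise with a point $x$ in place of $M$. Note that $\Delta_u$ is nonincreasing in $u$.

The following formula is a form of the criteria in \cite{K08,KMW,ABRS}, with the time parameter eliminated.

\begin{proposition}\label{prop:formula}
Let $M$ be a manifold and $\Lambda\in X$. For $0<\tau<m/d$, consider the condition
\begin{equation}\tag{$*_\tau$}
\inf_V\ H_\Lambda(V)\,\Delta_{\tau\dim V}(V,M)=0,
\end{equation}
where $V$ runs over the $\Lambda$-rational subspaces with $0<\dim V<d$. Then $\sigma(M,\Lambda)$ is the infimum of the $\tau$ for which $(*_\tau)$ holds, and is $m/d$ if there are none.
\end{proposition}

An \emph{arc} in $\Gr_k$ is a real-analytic map $\delta\mapsto V_\delta\in\Gr_k$ defined on an open interval containing $0$. By Lemma \ref{lem:manifold}(a) below, $\Delta_i(V_\delta,M)^2$ is comparable to an analytic function of $\delta$. This justifies the next definition.

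\begin{definition}
The \emph{contact function} of $M$ along the arc is the function $o_M:[0,k]\to[0,\infty]$ such that
\[
\Delta_u(V_\delta,M)\asymp\delta^{o_M(u)}\qquad\text{as }\delta\downarrow0,
\]
where $\delta^\infty=0$. For $h>0$ we put
\[
u_M(h)=\max\{u\in[0,k]:o_M(u)\le h\}.
\]
\end{definition}

The function $o_M$ is nondecreasing and vanishes at $0$. For some integer $i_0$ it is finite and piecewise linear on $[0,i_0]$, with corners at integers, and infinite on $(i_0,k]$. So the maximum exists.

\begin{theorem}[Realization principle]\label{thm:realize}
Fix $0<k<d$, an arc in $\Gr_k$, a number $h>0$, and manifolds $M_1,\dots,M_N$. Then the lattices $\Lambda$ satisfying
\[
\sigma(M_l,\Lambda)=\min\Big(\frac md,\frac{u_{M_l}(h)}k\Big)\qquad(l=1,\dots,N)
\]
form a dense subset of $X$.
\end{theorem}

The lattices we construct have rational subspaces of covolume about $\delta^{-h}$ very close to $V_\delta$, for a sequence of values $\delta\to0$. By Proposition \ref{prop:formula}, this forces the inequality ``$\le$''. The content of the theorem is that no other subspace need interfere.

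The realization theorems of the parametric geometry of numbers \cite{Roy,DFSU2} prescribe all successive minima along the trajectory of one point. Theorem \ref{thm:realize} prescribes only an exponent, but does so for almost every point of several manifolds at once.

\section{Further questions}

\subsection{Dimension}
What is the Hausdorff dimension of the set of lattices in Theorem \ref{thm:realize}? Our construction gives no useful estimate.

\subsection{Other exponents}
What are the optimal hulls for uniform, weighted and multiplicative approximation? We treat only the ordinary unweighted exponent.

\part{Proofs of the main theorems from the realization principle}\label{part:main}

\section{Preliminaries on angles}\label{sec:angles}

For $x\in\Gr_n$ and $t\ge0$, let $b_t^x=P_x+e^t\pi_x$. This map has determinant $e^{mt}$. Let $J_t(V,x)\ge1$ be the factor by which it multiplies volume on $V$, and put $J_t(V,M)=\sup_{x\in M}J_t(V,x)$. As in \cite{SS} and \cite[\S4.1]{DFSU2}, we approximate $\log J_t$ by a convex piecewise linear function of $t$. Its Legendre transform is $-\log\Delta_u$.

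\begin{lemma}\label{lem:point}
Let $V\in\Gr_k$ and $x\in\Gr_n$.
\begin{itemize}
\item[(a)] We have $J_t(V,x)\asymp\max_ie^{it}\Delta_i(V,x)$, and $\inf_{t\ge0}e^{-ut}J_t(V,x)\asymp\Delta_u(V,x)$ for $0\le u\le k$.
\item[(b)] If $1\le i\le k<d$ and $i<m$, then $\Delta_i(V,x)=\max\{\Delta_{i+1}(V',x):V\subset V'\in\Gr_{k+1}\}$.
\item[(c)] We have $\Delta_1(V,x)=\|P_V|_{x^\perp}\|$. If $k\ge n$, then $\Delta_i(V,x)=1$ for $i\le k-n$, and $\Delta_{k-n+1}(V,x)=\|\pi_V|_x\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have
\begin{equation}\label{eq:J}
J_t(V,x)^2=\prod_{i=1}^k\big(1+(e^{2t}-1)s_i^2\big)\asymp\prod_{i=1}^k\max(1,e^ts_i)^2=\max_i\big(e^{it}\Delta_i(V,x)\big)^2.
\end{equation}
The case $u=0$ is trivial, so let $i<u\le i+1$. The maximum of the numbers $e^{jt}\Delta_j$ is at least the weighted geometric mean $e^{ut}\Delta_u$ of two of them. If $s_{i+1}>0$, equality holds at $t=-\log s_{i+1}$. If $s_{i+1}=0$, the maximum is at most $e^{it}$, and we let $t\to\infty$.

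(b) The inequality ``$\ge$'' follows from the interlacing of singular values and the bound $s_1\le1$. Conversely, let $U\subset V$ be spanned by singular vectors for $s_1,\dots,s_i$. Since $i<m$, there is a unit vector $w\in x^\perp$ orthogonal to $\pi_xU$, and hence to $U$. The map $\pi_x$ multiplies volume on $U\oplus\R w$ by $\Delta_i(V,x)$. Take any $V'$ containing $V+\R w$.

(c) The first formula follows by taking adjoints. The eigenvalues of $P_VP_x$ on $V$ are those of $P_xP_V$ on $x$, together with $k-n$ zeros. So $s_1,\dots,s_k$ consist of $k-n$ ones and the singular values of $\pi_V|_x$.
\end{proof}

Recall that a function $f$ is \emph{$(C,\alpha)$-good} on an open subset of a Euclidean space if
\[
\big|\{y\in B:|f(y)|<\eps\sup\nolimits_B|f|\}\big|\le C\eps^\alpha|B|
\]
for all balls $B$ in that set and all $\eps>0$. By \cite[Proposition 2.1]{K10}, given a finite-dimensional space of analytic functions, each point has a neighborhood on which all these functions are $(C,\alpha)$-good for some common $C,\alpha>0$.

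\begin{lemma}\label{lem:manifold}
Let $M$ be a manifold.
\begin{itemize}
\item[(a)] For each nonempty open set $B\subset M$ we have $\sup_{x\in B}\Delta_i(V,x)\asymp\Delta_i(V,M)$. There are polynomials $Q_i^M(V)$ in the entries of $P_V$ such that $Q_i^M(V)\asymp\Delta_i(V,M)^2$ on $\Gr_k$.
\item[(b)] $M$ is covered by countably many coordinate balls $B$, each admitting constants $C>0$ and $0<\alpha\le1$ with the following properties. All the functions $J_t(V,\cdot)$ are $(C,\alpha)$-good on the dilated ball $3^dB$, and
\begin{equation}\label{eq:remez}
\big|\{x\in B:\Delta_i(V,x)<\eps\Delta_i(V,M)\text{ for some }i\}\big|\lesssim\eps^\alpha.
\end{equation}
\item[(c)] We have $\inf_{t\ge0}e^{-ut}J_t(V,M)\asymp\Delta_u(V,M)$ for $0\le u\le\dim V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_i(V,x)$ be the trace of $\bigwedge^i(P_V\pi_x)$. It is the $i$th elementary symmetric function of $s_1^2,\dots,s_k^2$, so $Q_i(V,x)\asymp\Delta_i(V,x)^2$. Let $\mathcal F$ be the space of functions on $M$ given by polynomials of degree at most $d$ in the entries of $\pi_x$. This is a finite-dimensional space of bounded analytic functions. It contains $Q_i(V,\cdot)$, and by \eqref{eq:J} it contains $J_t(V,\cdot)^2$.

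The supremum over $M$, the supremum over $B$, and the $L^1$ norm on a small coordinate ball $B_0$ are norms on $\mathcal F$, and so are equivalent. This gives (a), with $Q_i^M(V)=\int_{B_0}Q_i(V,x)\,dx$. Part (b) follows from (a) and the result quoted above, applied to $\mathcal F$. Finally, \eqref{eq:remez} with a small fixed $\eps$ provides, for each $V$, a point $x\in M$ with $\Delta_i(V,x)\asymp\Delta_i(V,M)$ for all $i$. Then $J_t(V,x)\asymp J_t(V,M)$ for all $t$, and (c) follows from Lemma \ref{lem:point}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The example is built on the classical parabolic congruence of lines in projective $3$-space. Exactly one line meets every line of this congruence, but it is a double solution of the incidence equations. The Schubert closure forgets the multiplicity.

\subsection{The model}
The hypothesis implies $m,n\ge2$. Fix an orthogonal decomposition $\R^d=D\oplus Z\oplus F$ with summands of dimensions $n-2$, $4$ and $m-2$. Let $e_1,e_2,f_1,f_2$ be an orthonormal basis of $Z$, and put
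\begin{align*}
x(a,b,c)&=D\oplus\langle e_1+af_1,\ e_2+bf_1+cf_2\rangle,\\
M_0&=\{x(a,b,a):a,b\in\R\},\\
M_1&=\{x(a,b,c):a,b,c\in\R\}.
\end{align*}
In the chart of graphs over $D\oplus\langle e_1,e_2\rangle$, these manifolds consist of the $m\times n$ matrices that vanish outside a $2\times2$ block of the form
\[
\begin{pmatrix}a&b\\0&a\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}a&b\\0&c\end{pmatrix}
\]
respectively. Let $E=D\oplus Z$, $\overline W=\langle e_1,f_1\rangle$ and $W=D\oplus\overline W$, and consider the Schubert variety
\[
S=\PP_{D,0}\cap\PP_{E,2}\cap\PP_{W,1}=\{D\oplus\bar x:\bar x\subset Z\text{ a plane meeting }\overline W\text{ nontrivially}\}.
\]
The set $M_1$ consists of the points of $S$ for which $\bar x$ is transverse to $\langle f_1,f_2\rangle$. It is open and dense in $S$. Its complement in $S$ is semialgebraic of smaller dimension, so $M_1$ has full measure in $S$.

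\begin{lemma}\label{lem:closure}
$\Sch(M_0)=\Sch(M_1)=S$.
\end{lemma}

\begin{proof}
Since $M_0\subset M_1\subset S$ and $S$ is an intersection of pencils, it suffices to show that a pencil containing $M_0$ contains $S$. Given a subspace $V$, let $\overline V$ be the orthogonal projection of $V\cap E$ to $Z$. For $x=D\oplus\bar x\in S$ we have
\[
\dim(x\cap V)=\dim(D\cap V)+\dim(\bar x\cap\overline V).
\]
So we must show that if $\dim(\bar x\cap\overline V)\ge q$ throughout $M_0$, then the same holds throughout $S$. The planes $\bar x$ coming from $M_0$ span $Z$, which settles $q=2$. If $q=1$ and $\dim\overline V\ge3$ there is nothing to prove.

Suppose that $q=1$ and $\dim\overline V\le2$. Let $v\in\bigwedge^2Z$ represent any plane containing $\overline V$. The plane $\bar x$ corresponding to $x(a,b,a)$ is represented by
\[
e_1\wedge e_2+b\,e_1\wedge f_1+a\,(e_1\wedge f_2+f_1\wedge e_2)+a^2f_1\wedge f_2.
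\]
Hence $v$ has zero exterior product with each of the four bivectors displayed here. The first, second and fourth of these conditions give
\[
v=\alpha\,e_1\wedge f_1+\beta\,e_1\wedge f_2+\gamma\,f_1\wedge e_2,
\]
and the third gives $\beta+\gamma=0$. The Pl\"ucker relation $v\wedge v=0$ gives $\beta\gamma=0$. Thus $\beta=\gamma=0$, and $\overline W$ is the only plane containing $\overline V$. So $\overline V=\overline W$, which meets $\bar x$ for every $x\in S$.
\end{proof}

\subsection{The arc}
Let $\ell=\min(m,n)$, and let $L:D\to F$ be a linear map of rank $\ell-2$. Consider the arc in $\Gr_n$ given by
\[
V_\delta=\{z+\delta^2Lz:z\in D\}\oplus\langle e_1+\delta e_2,\ f_1+\delta f_2\rangle.
\]

\begin{lemma}\label{lem:contact}
Along this arc, for $1\le u\le\ell$,
\[
o_{M_0}(u)=2u-2,\qquad o_{M_1}(u)=\max(u-1,2u-3).
\]
Both functions are infinite on $(\ell,n]$.
\end{lemma}

\begin{proof}
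By Lemma \ref{lem:manifold}(a) we may restrict to $x=x(a,b,c)$ with $|a|,|b|,|c|<1$. The two summands of $V_\delta$ are orthogonal, and $\pi_x$ maps them into the orthogonal spaces $F$ and $Z\cap x^\perp$. We may therefore compute their singular values separately.

On the first summand $\pi_x(z+\delta^2Lz)=\delta^2Lz$. This contributes $\ell-2$ singular values comparable to $\delta^2$, and the others are zero.

For the second summand, use the basis $\pi_xf_1,\pi_xf_2$ of $Z\cap x^\perp$, whose distortion is bounded. Since $\pi_xe_1=-a\pi_xf_1$ and $\pi_xe_2=-b\pi_xf_1-c\pi_xf_2$, the matrix of $\pi_x$ is
\[
\begin{pmatrix}-a-\delta b&1\\-\delta c&\delta\end{pmatrix}.
\]
Its norm is comparable to $1$ and its determinant is $\delta(c-a)-\delta^2b$. So its singular values are comparable to $1$ and to $|\delta(c-a)-\delta^2b|$. The supremum of the latter is comparable to $\delta^2$ on $M_0$ and to $\delta$ on $M_1$.

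It follows that $\Delta_1(V_\delta,\cdot)\asymp1$ for both manifolds, that
\[
\Delta_i(V_\delta,M_0)\asymp\delta^{2i-2},\qquad\Delta_i(V_\delta,M_1)\asymp\delta^{2i-3}\qquad(2\le i\le\ell),
\]
and that $\Delta_i$ vanishes for $i>\ell$.
\end{proof}

\subsection{Conclusion}
The hypothesis $n/m<\omega<n-1$ says that $1<u<mn/d$, and we always have $mn/d<\ell$. Take $h=2u-2$. By Lemma \ref{lem:contact},
\[
u_{M_0}(h)=u,\qquad u_{M_1}(h)=\min\big(2u-1,\ u+\tfrac12,\ \ell\big).
\]
Theorem \ref{thm:realize} gives a lattice $\Lambda=g^{-1}\Z^d$ with
\[
\sigma(M_0,\Lambda)=\frac un,\qquad\sigma(M_1,\Lambda)=\min\Big(\frac md,\frac{2u-1}n,\frac{u+\frac12}n\Big)>\frac un.
\]
Let $M=gM_0$. Then $\Sch(M)=\Sch(gM_1)=gS$ by Lemma \ref{lem:closure}, and \eqref{eq:translate} gives the stated exponents. If $u$ is close to $mn/d>1$, then both $2u-1$ and $u+\frac12$ exceed $mn/d$, so $gS$ is extremal. \qed

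\section{Proof of Theorem \ref{thm:above}}

Write $\sigma(M)=\sigma(M,\Z^d)$ and $\kappa_k=\max(1,k-n+1)$. The spaces $x^\perp$ with $x\in M$ span $D(M)^\perp$, and the spaces $x$ span $E(M)$. Lemma \ref{lem:point}(c) therefore gives
\[
\Delta_1(V,M)\asymp\|P_V|_{D(M)^\perp}\|,\qquad\Delta_{k-n+1}(V,M)\asymp\|\pi_V|_{E(M)}\|
\]
for $V\in\Gr_k$, where $k\ge n$ in the second formula. Also $\Delta_i(V,M)=1$ for $i\le k-n$. Hence
\begin{equation}\label{eq:linear}
\Delta_u(V,M)\asymp\Delta_u(V,\GG(M))\qquad(V\in\Gr_k,\ u\le\kappa_k).
\end{equation}
We have $k/n\le\kappa_k$ for all $k$, with strict inequality if $n\ge2$ and $k\ne n$. So for $\tau\le1/n$, condition $(*_\tau)$ is the same for $M$ and for $\GG(M)$. By Proposition \ref{prop:formula}, $\min(\sigma(M),1/n)=\min(\sigma(\GG(M)),1/n)$. This is (i).

Now suppose that $\Sch(M)=\Sch(M')$. Then $M$ and $M'$ lie in the same pencils, and in particular $\GG(M)=\GG(M')$. If $\omega(M)>n-1$, then (ii) follows from (i). So let $\sigma(M)=1/n$. Part (i) gives $\sigma(M')\ge1/n$, and we need the reverse inequality. It is automatic if $1/n=m/d$, so assume that $1/n<m/d$. In particular $n\ge2$.

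The polynomials $Q_2^M$ and $Q_2^{M'}$ have the same zeros in $\Gr_n$. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there is $N\ge1$ such that $\Delta_2(V,M')^N\lesssim\Delta_2(V,M)$ on $\Gr_n$. Let $s$ and $s'$ denote the ratio $\Delta_2(V,\cdot)/\Delta_1(V,\cdot)$ for $M$ and $M'$, with $0/0=0$. Since $\Delta_2\le\Delta_1^2\le1$, we have
\[
(s')^{2N}\le\Delta_2(V,M')^N\lesssim\Delta_2(V,M)\le s.
\]
Together with \eqref{eq:linear} for $u=1$, this yields
\begin{equation}\label{eq:loj}
\Delta_{1+2N\theta}(V,M')\lesssim\Delta_{1+\theta}(V,M)\qquad(V\in\Gr_n,\ 0<2N\theta<1).
\end{equation}
Let $\theta>0$ be small and $\tau=(1+\theta)/n$. Then $(*_\tau)$ holds for $M$, and is witnessed by subspaces of a single dimension $k$. If $k\ne n$, then $k\tau\le\kappa_k$, and \eqref{eq:linear} shows that $(*_\tau)$ holds for $M'$. If $k=n$, then \eqref{eq:loj} shows that $(*_{\tau'})$ holds for $M'$ with $\tau'=(1+2N\theta)/n$. Letting $\theta\to0$ gives $\sigma(M')\le1/n$. \qed

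\section{Proof of Theorem \ref{thm:hull}}

\subsection{The integral closure is a linear section}
If $\hat x\in\bigwedge^n\R^d$ is a unit vector representing $x$, then $\Delta_i(V,x)$ is the maximum of $\|v\wedge\hat x\|$ over unit vectors $v\in\bigwedge^iV$. For $\xi\in\bigwedge^n\R^d$, let $\rho(\xi)\in[0,\infty]$ be the least $C$ such that
\[
\|v\wedge\xi\|\le C\,\Delta_{r+1}(V,M)\,\|v\|
\]
for all $V$, all $0\le r<\frac md\dim V$ and all $v\in\bigwedge^{r+1}V$. The set where $\rho$ is finite is a linear subspace, and $\II(M)$ is the corresponding section of $\Gr_n$. It contains $M$, and hence the Pl\"ucker closure of $M$. By its definition, it lies in each constraining pencil containing $M$.

On this finite-dimensional subspace $\rho$ is a seminorm, so it is bounded on unit vectors. The constant in the definition of $\II(M)$ can therefore be chosen independently of $x$. Consequently (i) is equivalent to
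\begin{equation}\label{eq:comparable}
\Delta_{r+1}(\cdot,M)\asymp\Delta_{r+1}(\cdot,M')\text{ on }\Gr_k\qquad(0<k<d,\ 0\le r<km/d).
\end{equation}
(For $k=d$ both sides equal $1$.) If $M\subset M'$, then \eqref{eq:comparable} is in turn equivalent to $M'\subset\II(M)$.

Condition $(*_\tau)$ with $\tau<m/d$ involves only the functions in \eqref{eq:comparable}. So Proposition \ref{prop:formula} and \eqref{eq:translate} give (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial. It remains to deduce \eqref{eq:comparable} from (iii), which we now assume.

\subsection{The critical index}
We claim that
\begin{equation}\label{eq:critical}
\Delta_{km/d}(\cdot,M)\asymp\Delta_{km/d}(\cdot,M')\text{ on }\Gr_k\qquad(0<k<d).
\end{equation}
Write $km/d=i+\theta$ with $i\in\Z$ and $0\le\theta<1$. As $d\theta$ is an integer, $Q=(Q_i^M)^{d-d\theta}(Q_{i+1}^M)^{d\theta}$ is a polynomial, and it is comparable to $\Delta_{km/d}(\cdot,M)^{2d}$. Define $Q'$ in the same way from $M'$.

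If \eqref{eq:critical} fails, we may assume by symmetry that $Q'\lesssim Q$ is false. Since $\Gr_k$ is compact, the closure of the semialgebraic set
\[
\{(V,\eps)\in\Gr_k\times(0,\infty):Q(V)<\eps Q'(V)\}
\]
then contains a point $(V_0,0)$. The curve selection lemma \cite[Proposition 8.1.13]{BCR} gives an analytic curve $(V_\delta,\eps_\delta)$ which starts at this point and lies in the set for $\delta>0$. Along the arc $V_\delta$ we have $o_{M'}(km/d)<o_M(km/d)$.

Choose $h$ strictly between these two values. Then $u_M(h)<km/d\le u_{M'}(h)$. Theorem \ref{thm:realize} provides a lattice with $\sigma(M,\Lambda)<m/d=\sigma(M',\Lambda)$, contrary to (iii). This proves \eqref{eq:critical}.

\subsection{The remaining indices}
Put $p=k-r$. The condition $0\le r<km/d$ becomes $p\le k<pd/n$, and since $k<d$ it is enough to treat $1\le p\le n$: for $p>n$ both sides of \eqref{eq:comparable} equal $1$ by Lemma \ref{lem:point}(c). Let $k_p$ be the largest integer less than $pd/n$, so that $p\le k_p<d$. We prove by downward induction on $p$ that
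\begin{equation}\label{eq:induction}
\Delta_{k-p+1}(\cdot,M)\asymp\Delta_{k-p+1}(\cdot,M')\text{ on }\Gr_k\qquad(p\le k\le k_p).
\end{equation}

First let $k=k_p$. Then $p-1<kn/d<p$, so $km/d=k-p+\theta$ with $0<\theta<1$. We have $\Delta_{k-p}(\cdot,M)\asymp\Delta_{k-p}(\cdot,M')$ on $\Gr_k$. Indeed, both sides equal $1$ if $k=p$ or $p=n$, and otherwise this is \eqref{eq:induction} for $p+1$. Where these two functions vanish, so do both sides of \eqref{eq:induction}. Elsewhere we divide \eqref{eq:critical} by their $(1-\theta)$th powers, and obtain \eqref{eq:induction} for $k=k_p$.

Now let $p\le k<k_p$. Then $k-p+1\le k_p-p<k_pm/d<m$, so Lemma \ref{lem:point}(b) gives
\[
\Delta_{k-p+1}(V,M)=\sup\{\Delta_{k-p+2}(V',M):V\subset V'\in\Gr_{k+1}\},
\]
and the same for $M'$. Thus \eqref{eq:induction} passes from $k+1$ to $k$. This proves \eqref{eq:comparable}. \qed

\section{Proof of Theorem \ref{thm:spectrum}}

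Since $\omega^*(gM)=\omega^*(M)$, one inclusion follows from \eqref{eq:pencilbound}. For the other we may assume that $\omega^*(M)>n/m$. Let $(W,r)$ attain the maximum in \eqref{eq:pencilbound}, and put $k=\dim W$ and $\ell=\min(k,m)$. Then $k<d$ and $r<km/d<\ell$. Moreover $\Delta_{r+1}(W,M)=0$, while $\Delta_r(W,M)>0$ by maximality. By Theorem \ref{thm:realize}, it suffices to show that each $u\in[r,km/d]$ equals $u_M(h)$ for some arc in $\Gr_k$ and some $h>0$.

The constant arc $V_\delta=W$ gives $u=r$. Next choose a skew-symmetric matrix $Y$ with $\Delta_\ell(e^YW,M)>0$, and let $V_\delta=e^{\delta Y}W$. Then $o_M(r)=0<o_M(r+1)$, and $o_M(\ell)<\infty$ by analyticity. For $i\ge r$ we have $s_{i+1}\le(s_1\cdots s_{r+1})^{1/(r+1)}$, and therefore
\[
o_M(i+1)\ge o_M(i)+\frac{o_M(r+1)}{r+1}.
\]
So $o_M$ is finite and strictly increasing on $[r,\ell]$. For $r<u\le km/d$ we take $h=o_M(u)$. \qed

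\part{Proof of the realization principle}\label{part:principle}

\section{Proof of Proposition \ref{prop:formula}}

We have $\|b_t^xv\|\asymp\max(\|v\|,e^t\dist(v,x))$. This gives the Dani correspondence \cite{Dani} in the form
\begin{equation}\label{eq:dani}
\frac1{1+\omega(x,\Lambda)}=\liminf_{t\to\infty}\frac{\log\lambda_1(b_t^x\Lambda)}t.
\end{equation}
Indeed, a solution of $\dist(v,x)\le\|v\|^{-w}$ gives $\lambda_1(b_t^x\Lambda)\lesssim e^{t/(1+w)}$ at $t=(1+w)\log\|v\|$. Conversely, if $0<\tau<1$ and $\|b_t^xv\|\le e^{\tau t}$, then $\dist(v,x)\le e^{-(1-\tau)t}\le\|v\|^{-(1-\tau)/\tau}$. If this happens for unbounded $t$, then either infinitely many $v$ occur or some nonzero $v$ lies in $x$. Since $\log\lambda_1(b_t^x\Lambda)$ is $1$-Lipschitz in $t$, we may restrict $t$ to the positive integers in \eqref{eq:dani}.

We use the following form of quantitative nondivergence.

\begin{theorem}[{\cite[Theorem 5.2]{KM98}}]\label{thm:KM}
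Let $B$ be a Euclidean ball, let $\Lambda$ be a lattice, and let $\gamma:3^dB\to\GL_d(\R)$ be continuous. Let $C,\alpha>0$ and $0<\rho\le1/d$. Suppose that for each nonzero $\Lambda$-rational subspace $V$, the covolume of $\gamma(x)(V\cap\Lambda)$ is a $(C,\alpha)$-good function of $x\in3^dB$ whose supremum over $B$ is at least $\rho$. Then for $0<\eps\le\rho$,
\[
|\{x\in B:\lambda_1(\gamma(x)\Lambda)<\eps\}|\le C'(\eps/\rho)^\alpha|B|,
\]
where $C'$ depends only on $C$, $\alpha$, $d$ and $\dim B$.
\end{theorem}

Suppose first that $(*_\tau)$ holds. By Lemma \ref{lem:manifold}(c), there are $\Lambda$-rational subspaces $V_j$ of a fixed dimension $k$ and times $t_j\ge0$ with
\[
e^{-k\tau t_j}H_\Lambda(V_j)J_{t_j}(V_j,M)\to0.
\]
Since $H_\Lambda$ is bounded below and $J_t\ge1$, we have $t_j\to\infty$. Minkowski's theorem, applied in $b_{t_j}^xV_j$, gives $\lambda_1(b_{t_j}^x\Lambda)\le e^{\tau t_j}$ for all $x\in M$ and large $j$. So $\sigma(M,\Lambda)\le\tau$.

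Now suppose that $(*_\tau)$ fails, and let $B$ be a ball from Lemma \ref{lem:manifold}(b). By parts (a) and (c) of that lemma and Lemma \ref{lem:point}(a), there is $\rho>0$ such that
\[
\sup_{x\in B}e^{-\tau t\dim V}H_\Lambda(V)J_t(V,x)\ge\rho
\]
for all $t\ge0$ and all nonzero $\Lambda$-rational $V$. This includes $V=\R^d$, because $\tau<m/d$. Apply Theorem \ref{thm:KM} to $\gamma(x)=e^{-\tau t}b_t^x$. The set of $x\in B$ with $\lambda_1(b_t^x\Lambda)<t^{-2/\alpha}e^{\tau t}$ has measure $O(t^{-2})$. The Borel--Cantelli lemma and \eqref{eq:dani} give $\sigma(M,\Lambda)\ge\tau$. As $\sigma(M,\Lambda)$ always lies in $[0,m/d]$, the proposition follows. \qed

\section{Proof of Theorem \ref{thm:realize}}

The proof has three stages. We first study a random lattice conditioned to have a given rational subspace of given covolume. We then show how to impose infinitely many such conditions while keeping a series convergent. Finally we choose the series so that its convergence gives the lower bounds on $\sigma$.

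\subsection{Random lattices with a given rational subspace}
Let $P\subset\SL_d(\R)$ be the group of block upper triangular matrices with diagonal blocks in $\SL_k(\R)$ and $\SL_{d-k}(\R)$. Let $\nu_0$ be the $P$-invariant probability measure on the orbit $P\Z^d$. For $V\in\Gr_k$ and $H>0$, put $\nu_{V,H}=g_*\nu_0$, where $g\in\SL_d(\R)$ maps $\R^k\times\{0\}$ onto $V$ and multiplies its $k$-dimensional volume by $H$. This does not depend on $g$, since two choices differ by an element of $P$ and an integer diagonal matrix.

The measure $\nu_{V,H}$ is carried by the set $X_{V,H}$ of lattices for which $V$ is rational of covolume $H$. A random lattice $\Lambda$ with this law has the following description. The lattice $\Lambda\cap V$ and the projection $\pi_V\Lambda$ are independent Haar-random lattices in $V$ and $V^\perp$, of covolumes $H$ and $1/H$. Given both, the homomorphism $\pi_V\Lambda\to V/(\Lambda\cap V)$ which glues them is uniformly distributed.

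\begin{lemma}\label{lem:planted}
\
\begin{itemize}
\item[(a)] For all $x\in\Gr_n$, $t\ge0$ and $R>0$,
\[
\nu_{V,H}\{\Lambda:\lambda_1(b_t^x\Lambda)<R\}\le C_d\Big(\frac{R^k}{HJ_t(V,x)}+\frac{R^d}{e^{mt}}\Big).
\]
\item[(b)] As $H\to\infty$, the measures $\nu_{V,H}$ converge weakly to $\mu$, uniformly in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a Haar-random lattice of rank $j$ and covolume $c$, the expected number of nonzero vectors shorter than $R$ is $O(R^j/c)$. This is Siegel's mean value theorem \cite{Siegel} if $j\ge2$, and is trivial if $j=1$.

The random lattice $b_t^x\Lambda$ has the description given above, with the subspace $V'=b_t^xV$ and the covolumes $H'=HJ_t(V,x)$ and $e^{mt}/H'$. The expected number of its nonzero vectors in $V'$ shorter than $R$ is $O(R^k/H')$. The expected number of nonzero vectors of its projection shorter than $R$ is $O(R^{d-k}H'e^{-mt})$. The fiber over each of these is a uniformly random coset of a lattice of covolume $H'$ in $V'$, so it contains on average $O(R^k/H')$ vectors shorter than $R$. Adding the two contributions and using Markov's inequality gives (a).

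(b) Let $c_H=\mathrm{diag}(H^{1/k}I_k,H^{-1/(d-k)}I_{d-k})$. Then $\nu_{V,H}$ is a rotation of $(c_H)_*\nu_0$. The unipotent radical $U$ of $P$ is the horospherical subgroup expanded by $c_H$, and $\nu_0$ is an average of uniform measures on compact $U$-orbits. The translates of each such measure by $c_H$ converge to $\mu$, by the equidistribution of expanding horospheres \cite[Proposition 2.2.1]{KM96}. Dominated convergence gives $(c_H)_*\nu_0\to\mu$, and uniformity in $V$ follows from the compactness of $\mathrm{SO}(d)$.
\end{proof}

\subsection{A selection lemma}

\begin{lemma}\label{lem:select}
Let $\nu_j$ be probability measures on $X$ which are absolutely continuous with respect to $\mu$ and converge weakly to $\mu$. Let $O_j\subset X$ be open sets with $\nu_j(O_j)=1$. Let $\varphi_1,\varphi_2,\dots$ be nonnegative continuous functions on $X$ such that
\[
\int\varphi_t\,d\nu_j\le a_t\quad\text{for all }j\text{ and }t,\qquad\text{where }\sum_ta_t<\infty.
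\]
Then the lattices $\Lambda$ which lie in infinitely many $O_j$ and satisfy $\sum_t\varphi_t(\Lambda)<\infty$ form a dense set.
\end{lemma}

\begin{proof}
Put $\Phi=\sum_t\varphi_t$. This function is lower semicontinuous. Weak convergence gives $\int\varphi_t\,d\mu\le a_t$, so $\Phi$ is finite $\mu$-almost everywhere.

We claim that if $U$ is open and $\beta=\mu(U\cap\{\Phi<c\})>0$, and if $c'>c$, then
\begin{equation}\label{eq:step}
\mu(U\cap O_j\cap\{\Phi<c'\})>0\quad\text{for all large }j.
\end{equation}
Choose $T$ with $\sum_{t>T}a_t<(c'-c)\beta/2$. The set $U'=U\cap\{\sum_{t\le T}\varphi_t<c\}$ is open and has $\mu$-measure at least $\beta$. So $\nu_j(U')>\beta/2$ for large $j$. By Markov's inequality, the set where $\sum_{t>T}\varphi_t\ge c'-c$ has $\nu_j$-measure less than $\beta/2$. Hence $\nu_j(U\cap O_j\cap\{\Phi<c'\})>0$, and absolute continuity gives \eqref{eq:step}.

Now let $U_0$ be a nonempty open set. Choose $c$ with $\mu(U_0\cap\{\Phi<c\})>0$, and put $c_i=c+1-2^{-i}$. An open subset of $X$ is a countable union of open sets whose closures are compact and contained in it. Using \eqref{eq:step}, we can therefore choose inductively indices $j_1<j_2<\cdots$ and open sets $U_1,U_2,\dots$ with compact closures such that
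\[
\overline{U_i}\subset U_{i-1}\cap O_{j_i},\qquad\mu(U_i\cap\{\Phi<c_i\})>0.
\]
The sets $\overline{U_i}\cap\{\Phi\le c+1\}$, $i\ge1$, are nonempty, compact and nested. Any common point lies in $U_0$ and has the required properties.
\end{proof}

\subsection{The construction}
Write $\sigma_l=\min(m/d,u_{M_l}(h)/k)$. For large integers $j$, put $V^{(j)}=V_{1/j}$ and $H_j=j^h$. By continuity there is an open neighborhood $\Omega_j$ of the identity in $\SL_d(\R)$ such that each $g\in\Omega_j$ satisfies $\|g\|,\|g^{-1}\|\le2$ and
\begin{equation}\label{eq:perturb}
\tfrac12\Delta_i(V^{(j)},M_l)\le\Delta_i(gV^{(j)},M_l)\le\Delta_i(V^{(j)},M_l)+e^{-j}
\end{equation}
for all $i$ and $l$. Let
\[
O_j=\Omega_jX_{V^{(j)},H_j},\qquad\nu_j=\frac1{|\Omega_j|}\int_{\Omega_j}g_*\nu_{V^{(j)},H_j}\,dg.
\]
The set $O_j$ is open, $\nu_j(O_j)=1$, and $\nu_j$ is absolutely continuous with respect to $\mu$.

Each measure $g_*\nu_{V^{(j)},H_j}$ equals $\nu_{V,H}$ with $V=gV^{(j)}$ and some $H\asymp j^h$. We call these pairs $(V,H)$ the \emph{pairs of level $j$}. Lemma \ref{lem:planted}(b) shows that $\nu_j\to\mu$.

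We record two estimates, both uniform over the pairs of level $j$. Since $o_{M_l}(k\sigma_l)\le h$, the lower bound in \eqref{eq:perturb} gives
\begin{equation}\label{eq:lower}
H\,\Delta_{k\sigma_l}(V,M_l)\gtrsim1.
\end{equation}
If $\sigma_l<\tau<m/d$, then $o_{M_l}(k\tau)>h$. The term $e^{-j}$ is smaller than every power of $1/j$, so the upper bound in \eqref{eq:perturb} gives
\begin{equation}\label{eq:upper}
H\,\Delta_{k\tau}(V,M_l)\to0\qquad\text{as }j\to\infty.
\end{equation}

For each $l$, fix a ball $B_l\subset M_l$ as in Lemma \ref{lem:manifold}(b), and let $\alpha\le1$ be an exponent valid for all of these balls. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For positive integers $t$, define
\[
R_{l,t}=t^{-4/\alpha}e^{\sigma_lt},\qquad\varphi_t(\Lambda)=\sum_{l=1}^N\int_{B_l}\chi\Big(\frac{\lambda_1(b_t^x\Lambda)}{R_{l,t}}\Big)\,dx.
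\]
The functions $\varphi_t$ are continuous on $X$.

Let $(V,H)$ be a pair of any level. By Lemma \ref{lem:manifold}(c) and \eqref{eq:lower},
\[
HJ_t(V,M_l)\gtrsim e^{k\sigma_lt}.
\]
By \eqref{eq:remez} and Lemma \ref{lem:point}(a), all $x\in B_l$ outside a set of measure $O(t^{-2})$ satisfy $J_t(V,x)\gtrsim t^{-2/\alpha}J_t(V,M_l)$. For such $x$, Lemma \ref{lem:planted}(a) gives
\[
\nu_{V,H}\{\Lambda:\lambda_1(b_t^x\Lambda)<2R_{l,t}\}\lesssim t^{(2-4k)/\alpha}+t^{-4d/\alpha}e^{(d\sigma_l-m)t}\lesssim t^{-2}.
\]
Integrating over $x$ and averaging over $g\in\Omega_j$, we obtain $\int\varphi_t\,d\nu_j\lesssim t^{-2}$, uniformly in $j$. So Lemma \ref{lem:select} applies.

Let $\Lambda$ be any lattice in the dense set which that lemma provides. Since $\sum_t\varphi_t(\Lambda)<\infty$, almost every $x\in B_l$ satisfies $\lambda_1(b_t^x\Lambda)>R_{l,t}$ for all large integers $t$. By \eqref{eq:dani}, $\sigma(M_l,\Lambda)\ge\sigma_l$.

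On the other hand, $\Lambda$ lies in infinitely many $O_j$. So for infinitely many $j$ there is a pair $(V,H)$ of level $j$ such that $V$ is $\Lambda$-rational and $H_\Lambda(V)=H$. By \eqref{eq:upper}, condition $(*_\tau)$ holds for $M_l$ whenever $\sigma_l<\tau<m/d$. Proposition \ref{prop:formula} gives $\sigma(M_l,\Lambda)\le\sigma_l$, which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABRS} M. Aka, E. Breuillard, L. Rosenzweig, and N. de Saxc\'e, \emph{Diophantine approximation on matrices and Lie groups}, Geom. Funct. Anal. \textbf{28} (2018), 1--57.

\bibitem{BKM} V. Beresnevich, D. Kleinbock, and G. Margulis, \emph{Non-planarity and metric Diophantine approximation for systems of linear forms}, J. Th\'eor. Nombres Bordeaux \textbf{27} (2015), 1--31.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BdS} E. Breuillard and N. de Saxc\'e, \emph{A subspace theorem for manifolds}, J. Eur. Math. Soc. \textbf{26} (2024), 4273--4313.

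\bibitem{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{DFSU1} T. Das, L. Fishman, D. Simmons, and M. Urba\'nski, \emph{Extremality and dynamically defined measures, part I: Diophantine properties of quasi-decaying measures}, Selecta Math. \textbf{24} (2018), 2165--2206.

\bibitem{DFSU2} T. Das, L. Fishman, D. Simmons, and M. Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024), 109435.

\bibitem{K03} D. Kleinbock, \emph{Extremal subspaces and their submanifolds}, Geom. Funct. Anal. \textbf{13} (2003), 437--466.

\bibitem{K08} D. Kleinbock, \emph{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6497--6523.

\bibitem{K10} D. Kleinbock, \emph{An `almost all versus no' dichotomy in homogeneous dynamics and Diophantine approximation}, Geom. Dedicata \textbf{149} (2010), 205--218.

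\bibitem{KM96} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996), 141--172.

\bibitem{KM98} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148} (1998), 339--360.

\bibitem{KMW} D. Kleinbock, G. Margulis, and J. Wang, \emph{Metric Diophantine approximation for systems of linear forms via dynamics}, Int. J. Number Theory \textbf{6} (2010), 1139--1168.

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. \textbf{17} (2008), 781--859.

\bibitem{Roy} D. Roy, \emph{On Schmidt and Summerer parametric geometry of numbers}, Ann. of Math. \textbf{182} (2015), 739--786.

\bibitem{SS} W. M. Schmidt and L. Summerer, \emph{Diophantine approximation and parametric geometry of numbers}, Monatsh. Math. \textbf{169} (2013), 51--104.

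\bibitem{Siegel} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{Zhang} Y. Zhang, \emph{Diophantine exponents of affine subspaces: the simultaneous approximation case}, J. Number Theory \textbf{129} (2009), 1976--1989.

\end{thebibliography}

\end{document}
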